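# Sharp $L_p$-distortion of norms given by partitions and weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alspach and Tong proved that a norm given by partitions and weights can embed in $L_p$, $p>2$, only if it is equivalent to its envelope norm. For nested families we identify the only other obstruction, a combinatorial depth $d$. We show that the $L_p$-distortion of the envelope norm has order $d^{\min\{1/p,\,1/2-1/p\}}$. Consequently, the sequence spaces $X_p^\alpha$ proposed as models of the Bourgain–Rosenthal–Schechtman spaces embed in $L_p$ exactly when $\alpha<\omega^2$. We also show that the Alspach–Tong space $Y_n$ has distortion exactly $2^{n/p}$, and that its envelope still has exponential distortion.

## 1. Introduction

Throughout, $2<p<\infty$, scalars are real, and the constants in $\lesssim$ and $\asymp$ depend only on $p$. We write $c_p(X)\in[1,\infty]$ for the infimum of $\|T\|\|T^{-1}\|$ over linear embeddings $T:X\to L_p$.

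Let $\mathcal P$ be a family of pairs $(P,W)$, where $P$ is a partition of a countable set $B$ and $W:B\to(0,1]$. Its norm and its *envelope norm* are
$$\|x\|=\sup_{(P,W)\in\mathcal P}\Big(\sum_{t\in P}\Big(\sum_{b\in t}x_b^2W(b)^2\Big)^{p/2}\Big)^{1/p},\qquad |||x|||=\sup_Q\Big(\sum_{q\in Q}\|x1_q\|^p\Big)^{1/p},$$
where $Q$ runs over all partitions of $B$. Let $X_{\mathcal P}$ and $\widetilde X_{\mathcal P}$ be the corresponding completions of the finitely supported sequences. Using all sequences of finite norm would change none of our statements, since finitely supported sequences are dense for any norm equivalent to an envelope norm.

### Previous results

We cite [AT1] by its arXiv numbering. There Alspach and Tong established the following.

- If $X_{\mathcal P}$ embeds in $L_p$, then $\|\cdot\|$ and $|||\cdot|||$ are equivalent (Theorem 3.11).
- A natural isomorph $Y_n$ of the $n$-th tensor power of Rosenthal's space $X_p$ satisfies $c_p(Y_n)\ge n^{1/(2p)}$ (proof of Theorem 4.1). Averaging over signs in their argument gives $n^{1/p}$.

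They asked whether the envelope property suffices for embeddability (Question 5.1), and asked for necessary and sufficient conditions (Question 5.2). They also defined spaces $X_p^\alpha$, $\alpha<\omega_1$, with envelope norms. Using [A], they noted that for $\alpha<\omega^2$ these are isomorphic to the spaces $R_p^\alpha\subset L_p$ of [BRS]. They asked whether this holds for every $\alpha$ (Question 5.4).

Later they showed that every subspace of $L_p$ with an unconditional basis has an equivalent norm given by partitions and weights [AT2]. Some special families are classified in [DPT]. I know of no later improvement of the two theorems above, and of no answer to Question 5.4.

### New results

The members of the partitions in $\mathcal P$ are called *blocks*. Call $\mathcal P$ **nested** if

- any two blocks are disjoint or comparable under inclusion, and
- there is $w:B\to(0,\infty)$ such that, for each $(P,W)\in\mathcal P$, the weight $W$ is a constant multiple of $w$ on each block of $P$.

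Examples include the families defining Rosenthal's spaces $X_{p,w}$ and $B_p$, and all iterated $(p,2)$-sums of one-dimensional spaces.

For a finite nonempty set $E$ contained in a block, put
$$\mu(E)=\inf\{c^{-2p/(p-2)}:\ (P,W)\in\mathcal P,\ E\subset t\in P,\ W=cw\text{ on }t\}.$$
This set function is positive and increasing. For finite $A\subset B$, let $\mathcal T_A$ consist of the singletons of $A$ and the nonempty intersections of blocks with $A$.

**Definition.** A disjoint family $\mathcal U\subset\mathcal T_A$ of subsets of $t\in\mathcal T_A$ **overfills** $t$ if

1. each $u\in\mathcal U$ is a singleton or satisfies $\mu(u)\le\mu(t)/2$;
2. $\sum_{u\in\mathcal U}\mu(u)\ge2\mu(t)$;
3. $\sum_{u\in\mathcal U,\,u\subset v}\mu(u)\le6\mu(v)$ for every $v\in\mathcal T_A$.

A **tower** in $A$ is a rooted tree of members of $\mathcal T_A$ whose leaves are singletons and whose other vertices are overfilled by their children. Its **height** is the least number of vertices on a path from the root to a leaf. The **depth** $d(\mathcal P)\in\{1,2,\dots,\infty\}$ is the supremum of the heights of all towers, over all finite $A$.

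Depth is a weighted analogue of the Horton–Strahler number of a tree. Put
$$\gamma=\min\{1/p,\ 1/2-1/p\}.$$

**Theorem A.** For every nested family,
$$c_p(\widetilde X_{\mathcal P})\asymp d(\mathcal P)^{\gamma}.$$
Hence $X_{\mathcal P}$ embeds in $L_p$ if and only if its norm is equivalent to its envelope norm and $d(\mathcal P)<\infty$.

**Theorem B.** For all integers $n,j\ge0$ we have $c_p(X_p^{\omega n+j})\asymp(n+1)^\gamma$. For $\omega^2\le\alpha<\omega_1$, the space $X_p^\alpha$ does not embed in $L_p$. In particular, it is not isomorphic to $R_p^\alpha$.

**Theorem C.** Let $Z_n$ be $Y_n$ with its envelope norm. Let $N$ be Poisson with mean one, and put $\Lambda=\min\{2,\mathbb EN^{p/2}\}>1$. Then
$$c_p(Y_n)=2^{n/p},\qquad (p-1)^{-1/2}\Lambda^{n/p}\le c_p(Z_n)\le2^{n/p}.$$
In particular, $c_p(Z_n)\asymp2^{n/p}$ for $p\ge4$.

Theorem A answers Question 5.2 for nested families, and Theorem B answers Questions 5.1 and 5.4 negatively. We do not characterize embeddability for arbitrary families. For $p<4$, our two exponential rates for $Z_n$ differ.

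## 2. Reduction to positive functions

Put $r=p/2$, $s=r-1$ and $r'=r/s$. We use Hölder's inequality in the forms
$$\frac{(\sum y_j)^r}{(\sum m_j)^s}\le\sum\frac{y_j^r}{m_j^s},\qquad \int g^r\ge\frac{(\int g)^r}{m^s},\tag{1}$$
where $y_j\ge0$, $m_j>0$, and $g\ge0$ is supported on a set of measure at most $m$.

**Lemma 1.** Let $X$ have a finite $1$-unconditional basis $(e_b)$. Let $D(X)$ be the infimum of those $D$ for which there are functions $f_b\ge0$ with
$$\|x\|^p\le\int\Big(\sum x_b^2f_b\Big)^r\le D\|x\|^p\qquad(x\in X).$$
Then $c_p(X)^p\le D(X)\le(p-1)^{p/2}c_p(X)^p$.

*Proof.* For the first inequality, map $e_b$ to $\sqrt{f_b}\otimes g_b$, with independent standard Gaussians $g_b$. For the second, suppose $\|x\|\le\|Tx\|_p\le K\|x\|$. Average the $p$-th powers over sign changes of $x$ and apply Khintchine's inequality. This shows that $f_b=(p-1)|Te_b|^2$ works with $D=(p-1)^{p/2}K^p$. ∎

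In Sections 2–4, fix a nested family and a finite $A\subset B$, and write $\mathcal T=\mathcal T_A$. Regard vectors $\nu\in[0,\infty)^A$ as measures, and set
$$\Phi(\nu)=\sup\Big\{\sum_j\frac{\nu(E_j)^r}{\mu(t_j)^s}:\ E_j\subset t_j\in\mathcal T,\ \text{the }E_j\text{ disjoint}\Big\}.\tag{2}$$
The value $\mu(E)$ equals $\mu(t)$ for the smallest $t\in\mathcal T$ containing $E$. Therefore $|||x|||^p=\Phi((x_b^2w_b^2)_b)$ for $x$ supported in $A$.

Let $D_A$ be the infimum of those $D$ such that $\Phi\le F\le D\Phi$ for some functional
$$F(\nu)=\int\Big(\sum_b\nu_bf_b\Big)^r,\qquad f_b\ge0.$$
Every such $F$ is increasing, convex, $r$-homogeneous and superadditive. We shall prove the following two estimates.

**Proposition 2.** If there is a tower of height $\ell$ in $A$, then $D_A\gtrsim\ell^{\min\{1,s\}}$.

**Proposition 3.** If $d=d(\mathcal P)<\infty$, then $D_A\lesssim d^{\min\{1,s\}}$.

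An ultraproduct of $L_p$-spaces is an $L_p$-space, so $c_p(\widetilde X_{\mathcal P})$ is the supremum of the distortions of its finite coordinate subspaces. Lemma 1 then gives $c_p(\widetilde X_{\mathcal P})^p\asymp\sup_AD_A$. Since $\gamma=\min\{1,s\}/p$, the propositions imply the first assertion of Theorem A. The second follows from the first and [AT1, Theorem 3.11].

## 3. The lower bound

Testing an embedding on random subsets is an idea that goes back to [JMST]. We iterate it along a tower, using a martingale that makes $F$ grow while $\Phi$ stays bounded.

**Lemma 4.** Let $(S_k)_{k=0}^n$ be a nonnegative martingale on a finite probability space, with filtration $(\mathcal F_k)$. For $k\ge1$, suppose $S_k=\sum_j\xi_{kj}$, where the $\xi_{kj}\ge0$ are $\mathcal F_k$-measurable and conditionally independent given $\mathcal F_{k-1}$. Put $m_{kj}=\mathbb E(\xi_{kj}\mid\mathcal F_{k-1})$. Then
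$$\sum_{k,j}\mathbb E(\xi_{kj}^r-m_{kj}^r)\lesssim n^{1-\min\{1,s\}}\,\mathbb ES_n^r.$$

*Proof.* If $r\ge2$, the function $(\sum x_j)^r-\sum x_j^r$ is convex in each nonnegative variable separately. Conditional Jensen gives
$$\sum_j\mathbb E(\xi_{kj}^r-m_{kj}^r)\le\mathbb ES_k^r-\mathbb ES_{k-1}^r.$$
Now sum over $k$.

Suppose $r<2$, and put $\delta_{kj}=\xi_{kj}-m_{kj}$. Since $|x^s-y^s|\le|x-y|^s$, we have $\xi^r-m^r\le rm^s(\xi-m)+|\xi-m|^r$. By this and two applications of Hölder's inequality, the sum to be estimated is at most
$$\mathbb E\sum_{k,j}|\delta_{kj}|^r\le\Big\|\Big(\sum_{k,j}\delta_{kj}^2\Big)^{1/2}\Big\|_r^{2s}\ \Big\|\sum_{k,j}|\delta_{kj}|\Big\|_r^{1-s}.$$
In lexicographic order, the $\delta_{kj}$ are martingale differences with sum $S_n-S_0$. The first norm is therefore $\lesssim\|S_n\|_r$, by Burkholder's square function inequality [B]. The second is at most $2n\|S_n\|_r$, because $\sum_j|\delta_{kj}|\le S_k+S_{k-1}$. ∎

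The next lemma is a randomized form of pipage rounding [AS]. A coordinate is *fractional* if it lies in $(0,1)$.

**Lemma 5.** Let $\mathcal U\subset\mathcal T$ be a disjoint family of subsets of some $t\in\mathcal T$, and let $x\in[0,1]^{\mathcal U}$. There is a finitely valued random vector $z\in[0,1]^{\mathcal U}$ with mean $x$ such that, always,

- $z$ has at most one fractional coordinate;
- $\sum z_u\mu(u)=\sum x_u\mu(u)$;
- $\sum_{u\subset v}z_u\mu(u)\le\sum_{u\subset v}x_u\mu(u)+\mu(v)$ for all $v\in\mathcal T$.

*Proof.* Start with $z=x$. While there are two fractional coordinates, choose a minimal $v_0\in\mathcal T$ containing two fractional indices $u,u'$. Replace $(z_u,z_{u'})$ by $(z_u+\delta/\mu(u),\,z_{u'}-\delta/\mu(u'))$. Here $\delta$ has mean zero and takes the two extreme values that keep both coordinates in $[0,1]$. Each step removes a fractional coordinate, so the procedure ends. The result has mean $x$ and the first two properties.

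The sum for $v$ can change only at a step where exactly one of $u,u'$, say $u$, lies in $v$. At the first such step, $v\subsetneq v_0$. By minimality, $u$ is then the only fractional index in $v$. From that step on only $z_u$ affects the sum, and it changes it by at most $\mu(u)\le\mu(v)$. ∎

### Proof of Proposition 2

Let $\Phi\le F\le D\Phi$. Since $D\ge1$, we may assume $\ell\ge5$. Put $n=\lfloor(\ell-2)/3\rfloor$.

**Step 1: measures on the tower.** For a leaf $t$, let $a_t$ be the point mass of size $\mu(t)$ on $t$. For any other vertex, put
$$a_t=\frac{\mu(t)}{\sum_u\mu(u)}\sum_ua_u,$$
where $u$ runs over the children of $t$. The coefficient is at most $1/2$. The measure $a_t$ is supported in $t$, has mass $\mu(t)$, and satisfies
$$a_t(v)\le3\mu(v)\qquad(v\in\mathcal T).\tag{3}$$
Indeed, (3) is clear for leaves. If $v$ lies in a child of $t$, it follows by induction. Otherwise $v$ contains or misses each child, and condition 3 of the definition applies. Note also that $F(a_t)\ge\Phi(a_t)\ge\mu(t)$.

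For $0\le k\le n$, let $\mathcal U_k$ be generation $3k$ of the tower. These vertices are not leaves. They are not singletons either, since a singleton cannot be overfilled. Hence, for $t\in\mathcal U_{k-1}$,
$$a_t=\sum_{u\in\mathcal U_k,\,u\subset t}\pi_ua_u,\qquad \pi_u\le\tfrac18,\qquad\mu(u)\le\tfrac18\mu(t).$$

**Step 2: the martingale.** We construct $\nu_k=\sum_{u\in\mathcal U_k}y_ua_u$ with random $y_u\in[0,1]$. At the root put $y=1$, and let $M$ be the mass of $\nu_0$.

Given $\nu_{k-1}$, apply Lemma 5 twice for each $t\in\mathcal U_{k-1}$, to the vector $(y_t\pi_u)_{u\in\mathcal U_k,\,u\subset t}$. Make all these applications conditionally independent, and call the outcomes $(z_u)$ and $(z'_u)$. Set $y_u=(z_u+z'_u)/2$. Then $(\nu_k)$ is a martingale, and $\nu_k(t)=\nu_{k-1}(t)$ for all $t\in\mathcal U_{k-1}$.

We claim that $\nu_k(v)\le4\mu(v)$ for all $v\in\mathcal T$. For $k=0$, use (3). For the induction step there are three cases.

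- If $v$ lies in no member of $\mathcal U_{k-1}$, then $\nu_k(v)=\nu_{k-1}(v)$.
- If $v$ lies in a member of $\mathcal U_k$, use (3).
- Otherwise $v$ lies in some $t\in\mathcal U_{k-1}$ and contains or misses each member of $\mathcal U_k$. Lemma 5 gives $\nu_k(v)\le y_ta_t(v)+\mu(v)\le4\mu(v)$.

Since $\nu_n$ has mass $M$, formula (2) now gives $\Phi(\nu_n)\le4^sM$. Thus
$$\mathbb EF(\nu_n)\le4^sDM.\tag{4}$$

**Step 3: a gain at every step.** Let $\sigma_k$ be the sum of $\mu(u)$ over those $u\in\mathcal U_k$ with $y_u>0$. In each of $z$ and $z'$, the indices with value $1$ have total $\mu$ at most $M$. The fractional indices have total $\mu$ at most $\sigma_{k-1}/8$. So $\sigma_k\le2M+\sigma_{k-1}/4$, and by induction $\sigma_k\le4M$. Consequently
$$\sum_{u\in\mathcal U_k:\,z_u=1}\mu(u)\ge M-\sigma_{k-1}/8\ge M/2.\tag{5}$$

Put $g(x,x')=\frac{x^r+x'^r}{2}-\big(\frac{x+x'}2\big)^r\ge0$. For $x'\le1/2$ we have $g(1,x')\ge g(1,1/2)>0$. Conditionally on the past and on $z$, Markov's inequality shows that $z'_u\le1/2$ with probability at least $3/4$. Define
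$$e_k=\mathbb E\sum_{u\in\mathcal U_k}y_u^rF(a_u),\qquad\eta=\tfrac38g(1,\tfrac12).$$
Using (5) and $F(a_u)\ge\mu(u)$, we obtain
$$\mathbb E\sum_{u\in\mathcal U_k}z_u^rF(a_u)-e_k=\mathbb E\sum_{u\in\mathcal U_k}g(z_u,z_u')F(a_u)\ge\eta M.\tag{6}$$

**Step 4: summing the gains.** For $t\in\mathcal U_{k-1}$, let $R_t=\sum_{u\in\mathcal U_k,\,u\subset t}z_ua_u$, and define $R'_t$ likewise from $z'$. The measure $\nu_k$ is the sum of the conditionally independent pieces $R_t/2$ and $R_t'/2$, each with conditional mean $y_ta_t/2$.

Apply Lemma 4 to $S_k=\sum_b\nu_k(\{b\})f_b$ at each point of the underlying measure space, and integrate. With superadditivity and (6), this gives
$$\begin{aligned}n^{1-\min\{1,s\}}\,\mathbb EF(\nu_n)&\gtrsim\sum_{k=1}^n\sum_{t\in\mathcal U_{k-1}}\mathbb E\big(F(R_t)-F(y_ta_t)\big)\\&\ge\sum_{k=1}^n(e_k+\eta M-e_{k-1})\ \ge\ n\eta M-e_0.\end{aligned}$$
By convexity, $e_0=F(\nu_0)\le\mathbb EF(\nu_n)$. Hence $\mathbb EF(\nu_n)\gtrsim n^{\min\{1,s\}}M$, and (4) finishes the proof. ∎

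## 4. The upper bound

### 4.1. A coloured model of the tree

We first prune $\mathcal T$. Keep its maximal members and all singletons. Going downwards, keep any other member $v$ if $\mu(v)\le\mu(v')/2$, where $v'$ is the smallest kept set strictly containing $v$. Call the resulting forest $\mathcal S$. In this section "child" refers to $\mathcal S$. The forest has two properties:

- each $v\in\mathcal T$ lies in some $v'\in\mathcal S$ with $\mu(v')\le2\mu(v)$;
- if $u\subsetneq t$ belong to $\mathcal S$, then $u$ is a singleton or $\mu(u)\le\mu(t)/2$.

Working upwards, we assign to each $t\in\mathcal S$ an integer $\rho(t)\ge0$ and a set $I_t\subset\mathbb R$. Points receive permanent integer colours. We write $E^{\ge k}$ for the points of $E$ of colour at least $k$, and $|E|$ for Lebesgue measure. A *fresh* interval is one disjoint from all those used earlier.

If $t$ is a singleton, let $\rho(t)=0$ and let $I_t$ be a fresh interval of length $\mu(t)$ and colour $0$.

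Otherwise let $J_t$ be the union of the sets $I_u$ over the children $u$ of $t$, and put
$$\rho(t)=\min\{k\ge0:\ |J_t^{\ge k}|<2\mu(t)\}.$$
Start with $I_t=J_t^{\ge\rho(t)}$. If $\rho(t)\ge1$ and this set has measure less than $\mu(t)$, add a fresh interval of colour $\rho(t)$ so that $|I_t|=\mu(t)$.

Call $t$ a *source* if it receives a fresh interval. The following properties are immediate.

- Disjoint members of $\mathcal S$ have disjoint sets $I_t$.
- Always $0<|I_t|\le2\mu(t)$. If $|I_t|<\mu(t)$, then $I_t=J_t$. Sources satisfy $|I_t|=\mu(t)$.
- Points of $I_t$ have colour at least $\rho(t)$, and points of $J_t\setminus I_t$ have colour less than $\rho(t)$.

**Lemma 6.** Every source $t$ is the root of a tower of height at least $\rho(t)+1$. Hence all colours lie in $\{0,\dots,d-1\}$.

*Proof.* We use upward induction; singletons are clear. Otherwise put $k=\rho(t)-1\ge0$, so that $|J_t^{\ge k}|\ge2\mu(t)$. Let $\mathcal U$ consist of the maximal sets among the sources $u\subsetneq t$ whose fresh intervals meet $J_t^{\ge k}$. Each $u\in\mathcal U$ has $\rho(u)\ge k$.

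A discarded point never returns, so the sets $I_u$, $u\in\mathcal U$, cover $J_t^{\ge k}$. Thus $\sum_{\mathcal U}\mu(u)\ge2\mu(t)$. Pass to a minimal subfamily with this property. Its sum is at most $3\mu(t)$.

Suppose $u\in\mathcal U$, $v\in\mathcal S$ and $u\subset v\subsetneq t$. Some point of colour $\rho(u)$ survives from $u$ to $v$, and therefore all of $I_u$ does. So for $v\subsetneq t$ in $\mathcal S$,
$$\sum_{u\in\mathcal U,\,u\subset v}\mu(u)\le|I_v|\le2\mu(v).$$
For $v\supset t$ the sum is at most $3\mu(v)$. By the first pruning property, it is at most $6\mu(v)$ for every $v\in\mathcal T$. Together with the second pruning property, this shows that $\mathcal U$ overfills $t$. Attach the towers given by the induction hypothesis. ∎

Define $\Psi$ as in (2), with $\mathcal S$ in place of $\mathcal T$ and $|I_t|$ in place of $\mu(t)$. Then
$$\Psi\le\Phi\le4^s\Psi.\tag{7}$$
The second inequality follows from pruning and $|I_t|\le2\mu(t)$. For the first, partition $t$ by descending to the maximal sets $v\subset t$ in $\mathcal S$ with $|I_v|\ge\mu(v)$. Every set passed on the way has $I=J$, so $\sum_v\mu(v)\le|I_t|$. Now apply (1).

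**Lemma 7.** For $\psi\ge0$ on $\mathbb R$, put
$$\psi^*(b)=\max_{b\in t\in\mathcal S}\frac1{|I_t|}\int_{I_t}\psi,\qquad h_\nu(b)=\max_{b\in t\in\mathcal S}\frac{\nu(t)}{|I_t|}.$$
Then $\int\psi^*\,d\nu\lesssim\Psi(\nu)^{1/r}\|\psi\|_{r'}$ and $\int h_\nu^s\,d\nu\lesssim\Psi(\nu)$.

*Proof.* Given $\theta:\mathcal S\to[0,\infty)$, put $\theta^*(b)=\max_{t\ni b}\theta(t)$. For $j\in\mathbb Z$, let $\mathcal M_j$ be the family of maximal $t$ with $\theta(t)>2^j$. The sets $t\cap\{\theta^*\le2^{j+1}\}$, for $j\in\mathbb Z$ and $t\in\mathcal M_j$, partition $\{\theta^*>0\}$. Hölder's inequality gives
$$\int\theta^*d\nu\le2\Psi(\nu)^{1/r}\Sigma^{1/r'},\qquad\Sigma=\sum_j2^{jr'}\sum_{t\in\mathcal M_j}|I_t|.$$

First let $\theta(t)$ be the average of $\psi$ on $I_t$. Disjointness gives $\sum_{\mathcal M_j}|I_t|\le2^{1-j}\int_{\{\psi>2^{j-1}\}}\psi$. Hence $\Sigma\lesssim\int\psi^{r'}$, which proves the first claim.

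Next let $\theta(t)=(\nu(t)/|I_t|)^s$. Then $2^{jr'}|I_t|\le2^j\nu(t)$ for $t\in\mathcal M_j$. Hence $\Sigma\le2\int\theta^*d\nu$, which proves the second claim. ∎

### 4.2. The bound $D_A\lesssim d$

Let $\kappa(t)$ be the largest $k$ with $|I_t^{\ge k}|\ge|I_t|/2$. Then $\rho(t)\le\kappa(t)<d$. Put $K_t=I_t^{\ge\kappa(t)}$.

Define $f_b$ on $d$ disjoint copies of $\mathbb R$, indexed by $0\le k<d$. On copy $k$, let $f_b=1_{K_v}/|K_v|$, where $v$ is the smallest member of $\mathcal S$ containing $b$ with $\kappa(v)=k$. If there is no such $v$, let $f_b=0$ on that copy.

On each copy, $\int\psi f_b\le2\psi^*(b)$. Lemma 7 and duality give $F\lesssim d\,\Psi$.

For the lower estimate, let $\mathcal V_t$ be the family of maximal $v\subset t$ in $\mathcal S$ with $\rho(v)>\kappa(t)$. Put $t^\circ=t\setminus\bigcup\mathcal V_t$. For $v\in\mathcal V_t$, all points of $I_v$ survive to $t$ and have colour greater than $\kappa(t)$. Hence $\sum_{\mathcal V_t}|I_v|<|I_t|/2$. Iterating, we partition $t$ into sets $v^\circ$ with
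$$\sum_v|I_v|\le2|I_t|.\tag{8}$$

If $b\in t^\circ$, no point of colour at least $\kappa(t)$ is discarded on the path from $\{b\}$ to $t$. So on copy $\kappa(t)$, the function $f_b$ has integral one and is supported in $K_t$. By (1),
$$F(\nu1_E)\ge\nu(E)^r/|I_t|^s\qquad(E\subset t^\circ).$$
Superadditivity, (8) and (1) extend this to $F(\nu1_E)\ge\nu(E)^r/(2|I_t|)^s$ for all $E\subset t$. Thus $F\ge2^{-s}\Psi$. After rescaling $F$, (7) gives $D_A\lesssim d$. This proves Proposition 3 for $r\ge2$.

### 4.3. The bound $D_A\lesssim d^s$ for $1<r<2$

We use a branching process. A particle is a pair $(t,x)$ with $t\in\mathcal S$ and $x\in I_t$. If $t$ is not a singleton, the particle has two kinds of successors.

- *Continuation.* If $x\in I_u$ for a child $u$, which is then unique, the particle continues as $(u,x)$.
- *Birth.* For each child $u$, with probability $|I_u\setminus I_t|/|I_t|$, it produces a particle $(u,y)$ with $y$ uniform in $I_u\setminus I_t$.

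All random choices are independent. The ratio is a probability: if it is nonzero, then $|I_t|\ge\mu(t)\ge|I_u|$. A birth strictly lowers the colour, so every line of descent contains at most $d-1$ births.

Let $\mathbb P_{t,x}$ be the law of the process started at $(t,x)$, and put $\mathbb M_t=\int_{I_t}\mathbb P_{t,x}\,dx$. Our measure $\mathbb M$ is the disjoint sum of the $\mathbb M_t$ over maximal $t$.

Under $\mathbb M$, the mean measure of the positions of the particles at any $u$ is Lebesgue measure on $I_u$. This follows by downward induction: if $t$ is the parent of $u$, continuations supply $I_u\cap I_t$ and births supply $I_u\setminus I_t$.

Let $f_b$ be the number of particles at $\{b\}$, divided by $|I_{\{b\}}|$. Write $S_\nu=\sum\nu_bf_b$. Then $\int f_b\,d\mathbb M=1$. For $b\in t$, the function $f_b$ vanishes unless there is a particle at $t$, an event of measure at most $|I_t|$. So (1) and superadditivity give $F\ge\Psi$.

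We next prove
$$\int S_\nu^2\,d\mathbb M\le2d\int h_\nu\,d\nu.\tag{9}$$
Define $f_b$ and $S_\nu$ in the same way for the process started at any $t$, and put $V_t=\int S_\nu^2\,d\mathbb M_t$. Let $\beta_t(b)$ be the $\mathbb M_t$-integral of the part of $f_b$ that descends from births at the first step. Put $\beta_t=\sum_{b\in t}\nu_b\beta_t(b)$.

By the description of the mean measure, $\beta_t(b)$ is also the $\mathbb M$-integral of the part of $f_b$ coming from lines that leave $t$ by a birth. Therefore
$$\sum_{t\ni b}\beta_t(b)\le d-1.\tag{10}$$

Let $t$ not be a singleton. Under $\mathbb P_{t,x}$, write $S_\nu=G+\sum_uG_u$, where $G$ comes from the continuation and $G_u$ from the birth in $u$. These variables are independent, and $\sum_u\mathbb EG_u=\beta_t/|I_t|$ for every $x$. Hence
$$\mathbb ES_\nu^2\le\mathbb EG^2+\sum_u\mathbb EG_u^2+\frac{2\beta_t}{|I_t|}\,\mathbb ES_\nu.$$
Integrate over $x\in I_t$. The first two terms account for the starting points in $I_u\cap I_t$ and in $I_u\setminus I_t$, respectively. We get
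$$V_t\le\sum_uV_u+2\beta_t\,\nu(t)/|I_t|.$$
Also $V_{\{b\}}=\nu_b^2/|I_{\{b\}}|\le\nu_bh_\nu(b)$. Summing over the forest and using (10) proves (9).

We finish with a Marcinkiewicz-type splitting. Put $H=d\cdot h_\nu$. For $\lambda>0$, split $\nu$ into its restrictions $\nu'$ to $\{H\le\lambda\}$ and $\nu''$ to $\{H>\lambda\}$. Use (9) for $\nu'$, noting that $h_{\nu'}\le h_\nu$, and use the first moment for $\nu''$. This gives
$$\mathbb M(S_\nu>2\lambda)\le\frac2{\lambda^2}\int_{\{H\le\lambda\}}H\,d\nu+\frac1\lambda\,\nu(H>\lambda).$$
Multiply by $\lambda^{r-1}$ and integrate. Since $1<r<2$, Lemma 7 yields
$$F(\nu)\lesssim\int H^s\,d\nu\lesssim d^s\,\Psi(\nu).$$
With (7), this completes the proofs of Proposition 3 and Theorem A. ∎

## 5. Proof of Theorem B

In [AT1], $X_p^0$ is one-dimensional. The space $X_p^{\beta+1}$ is the $(p,2)$-sum of two copies of $X_p^\beta$, with both weights equal to $2^{1/p-1/2}$. At a limit ordinal one takes the $(p,2)$-sum of all earlier spaces, with weights one.

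The envelope is taken at each stage. Taking it only at the end gives the same norm, because the envelope is the least larger norm with a lower $p$-estimate of constant one.

Thus $X_p^\alpha=\widetilde X_{\mathcal P_\alpha}$ for a nested family whose blocks have labels and sizes as follows.

- The root has label $\alpha$ and size $1$. Blocks with label $0$ are singletons.
- A block with label $\beta+1$ and size $m$ has two children, each with label $\beta$ and size $m/2$.
- A block with limit label $\beta$ and size $m$ has one child of size $m$ for each label below $\beta$.

Take $w$ to be the weight on the root. The weight on a block of size $m$ is then $m^{1/p-1/2}w$. So $\mu(E)$ is the size of the smallest block containing $E$.

**If $\alpha\ge\omega n$, then $d(\mathcal P_\alpha)\ge n+1$.** Consider a block $t$ with label $\omega(k+1)$ and size $m$. Its children with labels $\omega k+1$ and $\omega k+2$ together contain six blocks with label $\omega k$. Two have size $m/2$ and four have size $m/4$, for a total of $2m$. Those inside any given block have total size at most twice the size of that block.

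Start at a block with label $\omega n$ and iterate this selection down to label $0$. Let $A$ be the resulting set of $6^n$ points. Each selected block is the smallest block containing its intersection with $A$. These intersections therefore form a tower of height $n+1$.

**If $\alpha<\omega(n+1)$, then $d(\mathcal P_\alpha)\le n+1$.** Identify each member of $\mathcal T_A$ with the smallest block containing it. This preserves inclusion and disjointness. Say that a block has level $k$ if its label lies in $[\omega k,\omega(k+1))$.

The blocks of level $k$ inside a block $t$ of level $k$ form a binary tree with halving sizes. Disjoint ones have total size at most that of $t$. So every family overfilling $t$ has a member of lower level. Following such members from the root of a tower, we reach a leaf in at most $n$ steps.

Hence $d(\mathcal P_{\omega n+j})=n+1$, and $d(\mathcal P_\alpha)=\infty$ for $\alpha\ge\omega^2$. Apply Theorem A. ∎

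## 6. Proof of Theorem C

Let $\Gamma=\mathbb N^2$ carry weights $w_{(m,l)}=w_m\in(0,1]$, where $w_m\to0$. For $x$ on $\Gamma^n$ and $I\subset\{1,\dots,n\}$, put
$$\|x\|_I=\Big(\sum_{(i_k)_{k\in I}}\Big(\sum_{(i_k)_{k\notin I}}x_i^2\prod_{k\notin I}w_{i_k}^2\Big)^{p/2}\Big)^{1/p}.$$
The norm of $Y_n$ is $\max_I\|x\|_I$. This family is not nested when $n\ge2$.

**Upper bounds.** The norm $\|x\|_\Sigma=(\sum_I\|x\|_I^p)^{1/p}$ embeds isometrically in $\ell_p(\ell_2)$, and hence in $L_p$. It has a lower $p$-estimate with constant one. Therefore
$$\|x\|_{Y_n}\le\|x\|_{Z_n}\le\|x\|_\Sigma\le2^{n/p}\|x\|_{Y_n},$$
which proves both upper bounds.

**Lower bound for $Y_n$.** Fix $0<\varepsilon<1$. Let $y^1$ be a unit coordinate vector on $\Gamma$ whose weight is at most $\varepsilon$. Let $y^0$ be constant on a large finite set of equal weights, with $\|wy^0\|_2=1$ and $\|y^0\|_p\le\varepsilon$.

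For $J\subset\{1,\dots,n\}$, put $y^J=\bigotimes_ky^{1_J(k)}$. Then $\|y^J\|_J=1$, and $\|y^J\|_I\le\varepsilon$ for $I\ne J$. So $\|\sum_J\pm y^J\|_{Y_n}\le1+2^n\varepsilon$. If $\|x\|_{Y_n}\le\|Tx\|_p\le K\|x\|_{Y_n}$, averaging over signs gives
$$2^n\le\sum_J\|Ty^J\|_p^p\le\mathbb E\Big\|\sum_J\pm Ty^J\Big\|_p^p\le K^p(1+2^n\varepsilon)^p.$$
Let $\varepsilon\to0$.

For $Z_n$ we need a lower Rosenthal-type inequality in a form that can be iterated. Poisson variables are familiar extremizers in such inequalities; see [P].

**Lemma 8.** There is $\beta\in[0,1]$, depending only on $r$, such that for independent Poisson variables $N_j$ with means $\lambda_j$, and for $g_j\ge0$,
$$\mathbb E\Big(\sum N_jg_j\Big)^r\ge(\Lambda-\beta)\Big(\sum\lambda_jg_j\Big)^r+\beta\sum\lambda_jg_j^r.$$

*Proof.* Put $S=\sum N_jg_j$. By homogeneity, assume $\mathbb ES=1$.

If $r\ge2$, then $\Lambda=2$. Poisson size-biasing gives
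$$\mathbb ES^r=\sum\lambda_jg_j\,\mathbb E(S+g_j)^s\ge\sum\lambda_jg_j(1+g_j^s),$$
so $\beta=1$ works.

If $r<2$, use the representation
$$x^r=C_r\int_0^\infty(e^{-\tau x}-1+\tau x)\tau^{-r-1}\,d\tau,\qquad C_r>0.$$
We have $\mathbb Ee^{-\tau S}=e^{-\phi}$ and $\mathbb Ee^{-\tau N}=e^{-\phi_0}$, where $\phi=\sum\lambda_j(1-e^{-\tau g_j})$ and $\phi_0=1-e^{-\tau}$. Put $\Delta(x)=\mathbb E(N+x)^r-\mathbb EN^r$. Convexity of the exponential gives
$$\mathbb ES^r-\mathbb EN^r\ge C_r\int_0^\infty e^{-\phi_0}(\phi_0-\phi)\tau^{-r-1}d\tau=\sum\lambda_j\Delta(g_j)-\Delta(1).$$
Now $\Delta(x)=xU(x^s)$, where
$$U(y)=r\int_0^1\mathbb E(N+\theta y^{1/s})^s\,d\theta.$$
The expression under the expectation is the $\ell_{1/s}$-norm of $(N^s,\theta^sy)$. So $U$ is convex, increasing and $1$-Lipschitz. Put $\beta=U'(1)\in[0,1]$. Then
$$\mathbb ES^r-\Lambda\ge\sum\lambda_jg_j\big(U(g_j^s)-U(1)\big)\ge\beta\Big(\sum\lambda_jg_j^r-1\Big).\qquad∎$$

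**Lower bound for $Z_n$.** Choose $\Gamma_0\subset\Gamma$ consisting of $L$ points of the same weight $w$, and put $m=w^{-p/s}$. Fix $D>(p-1)^{p/2}c_p(Z_n)^p$. Lemma 1 gives a functional $F(a)=\int(\sum a_if_i)^r$ with
$$\|\sqrt a\|_{Z_n}^p\le F(a)\le D\|\sqrt a\|_{Z_n}^p\qquad(a\ge0\text{ on }\Gamma_0^n).$$
Take $a_i=\prod_{k=1}^nN^{(k)}_{i_k}$, where the $N_j^{(k)}$ are independent Poisson variables with mean $m/L$.

An *$I$-fibre* is a subset of $\Gamma_0^n$ obtained by fixing the coordinates in $I$. There are $L^{|I|}$ of them, and each such $E$ satisfies $F(1_E)\ge(L^rm^{-s})^{n-|I|}$. Applying Lemma 8 in each coordinate in turn gives
$$\mathbb EF(a)\ge\sum_I\Big(\frac{\beta m}L\Big)^{|I|}\Big(\frac{(\Lambda-\beta)m^r}{L^r}\Big)^{n-|I|}\sum_{I\text{-fibres }E}F(1_E)\ge(\Lambda m)^n.\tag{11}$$

Put $M_k=\sum_jN_j^{(k)}$. An $I$-fibre contains at most $\prod_{k\notin I}M_k$ points of the support of $a$. So, for any subset $E$ of an $I$-fibre, Hölder's inequality gives
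$$\Big(w^{2(n-|I|)}\sum_{i\in E}a_i\Big)^r\le\prod_{k\notin I}(M_k/m)^s\sum_{i\in E}a_i^r.$$
Summing over disjoint sets $E$, we obtain
$$\|\sqrt a\|_{Z_n}^p\le\prod_{k=1}^n\Big(\max\{1,M_k/m\}^s\sum_j\big(N_j^{(k)}\big)^r\Big).$$
The factors are independent, and $M_k$ is Poisson with mean $m$. The sum $\sum_j(N_j^{(k)})^r$ is at most $M_k^r$, and it equals $M_k$ with probability tending to one as $L\to\infty$. Taking expectations, letting $L\to\infty$, and using (11), we get
$$\Lambda^n\le D\,\Big(\mathbb E\max\{M_1/m,\ (M_1/m)^r\}\Big)^n.$$
Finally let $w\to0$. Then $m\to\infty$ and $M_1/m\to1$ in $L_r$, so $D\ge\Lambda^n$. ∎
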